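# The rate of chiral symmetry restoration in excited hadrons from the operator product expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a criterion that decides from the Euclidean operator product expansion (OPE) whether excited states on a linear Regge trajectory form parity doublets, and that gives the exponent with which their splitting falls. It assumes that the coordinate-space OPE converges at all distances and that the condensates grow no faster than those of a smooth trajectory. Under these hypotheses the partners need not be postulated, because their existence follows from positivity. If convergence is required only up to a finite distance, however large, every bounded displacement of the high levels is compatible with the same OPE to all orders.

&nbsp;

Many highly excited hadrons have a nearly degenerate partner of the same spin and opposite parity, while the lowest hadrons do not. Does this follow from the chiral symmetry of QCD at short distances? If so, how fast must the splitting disappear?

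An affirmative answer to the first question was proposed by Glozman [1], following [2,3]. Take two currents related by a chiral rotation, with correlators

$$\Pi_j(Q^2)=\int_0^\infty \frac{\rho_j(s)\,ds}{s+Q^2},\qquad j=1,2, \tag{1}$$

up to subtractions. In the OPE [4] they differ only by power corrections. It was inferred that $\rho_1-\rho_2\to0$ at large $s$, and that resonances must pair up wherever they remain separated.

This inference fails as it stands. Catà, Golterman and Peris [5] gave a large-$N_c$ spectrum with a constant splitting that matches the leading OPE terms. Mondejar and Pineda [6] showed that perturbative logarithms do not change this. Shifman and Vainshtein [7] and Glozman [8] concluded that the OPE alone does not predict the splitting. In the opposite direction, Boito et al. [9] started from an assumed expansion of the Regge spectrum and located the resulting singularities of the Borel-transformed correlator.

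Here we solve the inverse problem. We show which property of the condensates forces individual levels to pair, and we show that it fixes the exponent of the splitting. The hypotheses are stated below. We do not derive them from QCD.

&nbsp;

We measure $s=M^2$ in units of the radial Regge slope. A *Regge tower* is a spectral density

$$\rho(s)=\sum_{n\ge1}F_n\,\delta(s-s_n),\qquad s_n=n+b\ln n+a+o(1),\qquad F_n=n^{p+o(1)}, \tag{2}$$

with $0\le s_1<s_2<\dots$, $F_n>0$ and $p\ge0$. The $o(1)$ terms are arbitrary and need not be smooth in $n$. A pion pole is allowed. If $\rho_1$ and $\rho_2$ are towers with the same $p$, we mark the parameters of $\rho_2$ by a tilde and define

$$\delta_n=\min_k|s_n-\tilde s_k|,\qquad \gamma=\liminf_{n\to\infty}\frac{\ln(1/\delta_n)}{\ln n}\ \in[0,\infty]. \tag{3}$$

Thus $\delta_n$ is the splitting relative to the level spacing, asymptotically the spectral overlap used in [5], and $\gamma$ is the rate of restoration.

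The logarithmic terms in the OPE of $\Pi_1-\Pi_2$ have a discontinuity on the time-like axis. We collect it in a real, locally bounded function $w(s)$, of which we use only the size:

$$|w(s)|\le s^{p-d+o(1)},\qquad d>0 .$$

For vector and axial currents in the chiral limit the leading term is $\alpha_s\langle\bar qq\rangle^2/Q^6$, which runs as a power of $\ln Q^2$. There $p=0$ and $d=3$. The remainder $\nu=\rho_1-\rho_2-w$ is to produce pure powers. Consider

$$G(x)=\int_0^\infty e^{-x\sqrt s}\,\nu(s)\,ds ,$$

which up to a factor is the time derivative of its Euclidean correlator at zero spatial momentum. We make two hypotheses.

**(H1)** $G(x)$ is the sum of a power series in $x$ that converges for all $x>0$.

**(H2)** The numbers $c_k=(-1)^kG^{(2k)}(0)$ obey $|c_k|\le C\,k!\,(2\pi)^{-k}(k+1)^A$ for some $A$.

The $c_k$ are the condensate coefficients: we shall see that $\nu$ contributes $\sum_k c_k/Q^{2k+2}$ to the OPE. Convergence of the OPE at all distances has been proved at each loop order in massive $\varphi^4$ theory [10], which motivates (H1). We also show below that both hypotheses hold for smooth Regge towers.

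Fix an integer $m\ge0$ with $\mu\equiv p+m>d$. From the condensates form the exponent

$$\beta=\mu+1-\limsup_{\tau\uparrow2\pi}\ \frac{\ln\left|\sum_{k\ge0}c_{k+m}\,(i\tau)^k/k!\right|}{\ln\,[1/(2\pi-\tau)]}. \tag{4}$$

**Theorem 1.** *Let $\rho_1,\rho_2$ be Regge towers satisfying (H1) and (H2). Then*

$$\min(\gamma,d)=\min(\beta,d). \tag{5}$$

*If this number $\kappa$ is positive, then after a shift of the labels in one tower*

$$|s_n-\tilde s_n|+|\tilde F_n/F_n-1|\le n^{-\kappa+o(1)} .$$

*If $w$ has a fixed sign at large $s$ and $|w|=s^{p-d+o(1)}$, then $\beta\le d$, so that $\beta=\min(\gamma,d)$.*

Summing (H2) in (4) gives $\beta\ge\min(p-A,\mu+1)$. For the $\rho$ and $a_1$ towers, with slope $\Lambda^2$ restored, the theorem therefore says that for $\beta_0>0$

$$|c_k|\le C\,k!\left(\frac{\Lambda^2}{2\pi}\right)^{k}k^{-\beta_0}\quad\Longrightarrow\quad \frac{|M^2_{\rho,n}-M^2_{a_1,n}|}{\Lambda^2}\le n^{-\min(\beta_0,3)+o(1)} .$$

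The counterexample of [5] has $A=p$, exactly the borderline, and any power of $k$ less forces doubling. The last part of the theorem excludes $\beta_0>3$. So the $V-A$ condensates must diverge factorially even if the masses are exactly degenerate.

&nbsp;

We now give the proof. Throughout, $\langle z\rangle=2+|z|$, and $\epsilon>0$ is arbitrarily small and may change from line to line. Constants may depend on $\epsilon$ but not on $n$ or $N$. All spectral measures have polynomial growth.

First we pass to the Borel transform. By (H1), $G$ is entire. Its values at $x=\pm iu$ give, as distributions in $u$,

$$\int\cos(u\sqrt s)\,\nu(s)\,ds=\sum_k \frac{c_k\,u^{2k}}{(2k)!}.$$

Integrate against $(4\pi t)^{-1/2}e^{-u^2/4t}$. For $0<t<2\pi$, (H2) permits term-by-term integration, and

$$B(t)\equiv\int e^{-ts}\,\nu(s)\,ds=\sum_k\frac{c_k\,t^k}{k!}. \tag{6}$$

A Laplace transform in $t$ gives the expansion $\sum c_k/Q^{2k+2}$. The function $B$ is analytic in the union of the half-plane ${\rm Re}\,t>0$ and the disc $|t|<2\pi$, and the sum in (4) is $B^{(m)}(i\tau)$.

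In particular the Fourier transform of $\nu$ is the smooth function $B(i\tau)$ on $(-2\pi,2\pi)$. Cutting it off smoothly, we obtain for each $r<2\pi$ a Schwartz function $\chi$ such that

$$\int\phi\,(\rho_1-\rho_2)\,ds=\int\phi\,(w+\chi)\,ds \tag{7}$$

for all Schwartz functions $\phi$ with frequencies in $[-r,r]$. This is a precise form of the statement $\rho_1-\rho_2\to0$ of [1], and it needs no discreteness. It cannot resolve a doublet, however. For that we need the full bandwidth $2\pi$.

Let $\beta'<\min(\beta,\mu)$, put $\lambda=\mu-\beta'>0$, and define $\|\phi\|=\int_{\mathbb R}|\phi|\langle s\rangle^\lambda ds$. Fix an integer $J>\lambda+2$ with $\int\langle s\rangle^{m+1-J}|\nu|\,ds<\infty$. We claim that every entire $\phi$ with $|\phi(z)|\le C_\phi\, e^{2\pi|{\rm Im}\,z|}\langle z\rangle^{1-J}$ satisfies

$$\left|\int\phi(s)\,s^m\,\nu(s)\,ds\right|\le C\,\|\phi\|, \tag{8}$$

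with $C$ independent of $\phi$.

Indeed, by the Paley–Wiener theorem $\phi(s)=\int\hat\phi(\tau)e^{-i\tau s}d\tau$, where $\hat\phi$ vanishes outside $(-2\pi,2\pi)$. The derivative of $\hat\phi$ of order $\lfloor\lambda\rfloor$ is continuous, with Hölder constant at most $C\|\phi\|$ for the exponent $\lambda-\lfloor\lambda\rfloor$. Taylor expansion at the end points gives

$$|\hat\phi(\tau)|\le C\|\phi\|\,(2\pi-|\tau|)^{\lambda}.$$

By (4), and since the $c_k$ are real, $|B^{(m)}(i\tau)|\le C(2\pi-|\tau|)^{-\lambda-1+\epsilon_0}$ for some $\epsilon_0\in(0,1)$. For $0<\xi<1$ and $t>0$,

$$\int\phi(\xi s)\,e^{-ts}(-s)^m\,\nu\,ds=\int\hat\phi(\tau)\,B^{(m)}(t+i\xi\tau)\,d\tau .$$

Let $t\to0$ and then $\xi\to1$. Dominated convergence gives (8). If also $\beta'<d$, then $|s^mw|\le C\langle s\rangle^\lambda$, and (8) holds with $\rho_1-\rho_2$ in place of $\nu$.

&nbsp;

Next we construct test functions that vanish on a tower. Extend $s_n$ to an increasing sequence indexed by $\mathbb Z$, with $s_n<0$ for $n\le0$ and $s_n=n+b\ln|n|+a$ for large negative $n$. Let $\Delta(z)=\min(1,\min_n|z-s_n|)$. We claim that there is an entire function $S$, real on the real axis, with

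$$C^{-1}\langle z\rangle^{-\epsilon}\le\frac{|S(z)|}{e^{\pi|{\rm Im}\,z|}\,\Delta(z)}\le C\langle z\rangle^{\epsilon}. \tag{9}$$

Let $\theta(v)$ be piecewise linear with $\theta(s_n)=n$, and let $h(v)=\lfloor\theta(v)\rfloor-v$. For ${\rm Im}\,z>0$ set

$$\ln S(z)=-i\pi z+\int_{\mathbb R} h(v)\left[\frac1{z-v}+\frac v{1+v^2}\right]dv .$$

On the real axis ${\rm Im}\ln S=-\pi\lfloor\theta\rfloor$, so $S$ is real there and extends by reflection. By (2),

$$h(v)=\left[-\tfrac b2\ln(1+v^2)-a-\tfrac12\right]+e(v)-\left[\{\theta(v)\}-\tfrac12\right],$$

where $\{\theta\}$ is the fractional part and $e$ is Lipschitz and tends to zero at infinity. The first bracket contributes $i\pi b\ln(z+i)+{\rm const}$, whose real part is bounded. We split the integral of the other two terms at $|v-{\rm Re}\,z|=1$.

In the inner region they are bounded and uniformly Lipschitz, apart from unit upward jumps at the uniformly separated points $s_n$. Integration by parts gives $\ln\Delta(z)+O(1)$ for the real part.

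In the outer region the last bracket contributes $O(1)$. It has mean zero on each $[s_n,s_{n+1}]$, hence a bounded primitive, and the derivative of the kernel is uniformly integrable. The kernel itself, $(1+vz)/[(z-v)(1+v^2)]$, has $L^1$ norm $O(\ln\langle z\rangle)$ in this region, and $O(1)$ on any fixed interval. Hence $e$ contributes $o(\ln\langle z\rangle)$. This proves (9), which also shows that the $s_n$ are simple zeros. We call $\tilde S$ the corresponding function for $\rho_2$.

To gain decay without increasing the bandwidth, we divide out $J$ of the unphysical zeros. For large $N$ let

$$P_N(s)=\prod_{j=1}^J(s-z_j),\qquad z_j=s_{-jN}.$$

For $s\ge0$, $P_N(s)$ is positive and comparable to $(N+s)^J$. Let $N\le n<2N$ and $z_0=s_n$. The points $z_0,\dots,z_J$ are $O(N)$, and their mutual distances are of order $N$. For any real $s$, all but one of them are therefore at a distance of order $N+|s|$ from $s$. Then (9) gives

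$$\left|\frac{S(s)}{(s-s_n)P_N(s)}\right|\le C\,(N+|s|)^{\epsilon-J}\sum_{j=0}^J\langle s-z_j\rangle^{-1}.$$

Consequently, whenever $|U(s)|\le C\langle s\rangle^\epsilon$ on the real axis,

$$\left\|\frac{S\,U}{(s-s_n)P_N}\right\|\le CN^{\lambda-J+\epsilon},\qquad \left\|\frac{S\,U}{P_N}\right\|\le CN^{\lambda+1-J+\epsilon}. \tag{10}$$

&nbsp;

The bound on the masses now follows. Take $\beta'<\min(\beta,d)$ and

$$\phi=\frac{S\,\tilde S}{(s-s_n)P_n}.$$

This function vanishes on every level of both towers, except possibly at $s_n$. By (9), (8) and (10),

$$C^{-1}n^{\mu-J-\epsilon}\,\delta_n\le \left|F_ns_n^m\,\frac{S'(s_n)\tilde S(s_n)}{P_n(s_n)}\right|=\left|\int\phi\,s^m(\rho_1-\rho_2)\,ds\right|\le Cn^{\lambda-J+\epsilon}.$$

Thus $\delta_n\le Cn^{-\beta'+\epsilon}$, and

$$\gamma\ge\min(\beta,d). \tag{11}$$

The couplings follow the masses. Suppose $0<\gamma'<\min(\gamma,d)$. Both level spacings tend to one, so after a shift of labels $s_n-\tilde s_n=O(n^{-\gamma'})$. Choose a Schwartz function $g$ with $g(0)=1$ and frequencies in $[-\pi/2,\pi/2]$, and put

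$$\phi_n(s)=\frac{S(s)\,g(s-s_n)}{S'(s_n)\,(s-s_n)} .$$

Its frequencies lie in $[-3\pi/2,3\pi/2]$. It equals one at $s_n$ and vanishes at the other $s_k$. By (9) and Cauchy's estimate, $|\phi_n|+|\phi_n'|\le C_Kn^\epsilon\langle s-s_n\rangle^{-K}$ for every $K$. Equation (7) gives

$$F_n-\sum_k\tilde F_k\,\phi_n(\tilde s_k)=O(n^{p-d+\epsilon}).$$

Replacing $\tilde s_k$ by $s_k$ changes the sum by $O(n^{p-\gamma'+\epsilon})$. The finitely many unpaired levels contribute less than any power. Hence

$$F_n-\tilde F_n=O(n^{p-\gamma'+\epsilon}). \tag{12}$$

For the converse of (11), sum the levels in pairs in the integral (6) and use (12). For every $\gamma'<\min(\gamma,d)$ this gives

$$|B^{(m)}(t)|\le C\,({\rm Re}\,t)^{\gamma'-\mu-1},\qquad {\rm Re}\,t>0,\quad |t|\le8. \tag{13}$$

When $\gamma'<0$ no pairing is needed, so the case $\gamma=0$ is included.

We have to carry (13) to the imaginary axis. Write $t=2\pi i-ire^{i\alpha}$ with $0<r\le1$, so that ${\rm Re}\,t=r\sin\alpha$. For $|\alpha|\le\pi/4$ we have $2\pi-|t|\ge r/2$, and (H2) gives $|B^{(m)}|\le Cr^{-A'}$ for some $A'$. On a ray $\alpha=\alpha_0\in(0,\pi/4)$, (13) gives the bound $Cr^{\gamma'-\mu-1}$.

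Let $k(\alpha)$ be the linear function with $k(-\pi/4)=A'$ and $k(\alpha_0)=\mu+1-\gamma'$. Since $\alpha\ln r$ is harmonic, $\ln|B^{(m)}|+k(\alpha)\ln r$ is subharmonic in the sector between these rays. It is bounded above on the boundary and grows at most like $\ln(1/r)$ at the vertex. By the Phragmén–Lindelöf principle it is bounded above. Therefore $|B^{(m)}(i\tau)|\le C(2\pi-\tau)^{-k(0)}$. Letting $\alpha_0\to0$ gives $\beta\ge\gamma'$, so $\beta\ge\min(\gamma,d)$. Together with (11) and (12), this proves the first two assertions of the theorem.

For the last assertion, exchange the channels if necessary so that $w>0$ at large $s$. The function $\Phi_N=S^2/P_N$ is nonnegative for $s\ge0$ and vanishes on the first tower. By positivity of $\rho_2$,

$$-\int\Phi_Ns^m\nu\,ds=\int\Phi_Ns^m(\rho_2+w)\,ds\ \ge\ C^{-1}N^{\mu-d+1-J-\epsilon}-CN^{-J}.$$

By (8) and (10) the left side is at most $CN^{\mu-\beta'+1-J+\epsilon}$, for every $\beta'<\min(\beta,\mu)$. Thus all such $\beta'$ are at most $d$. Since $\mu>d$, it follows that $\beta\le d$. ∎

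&nbsp;

In the borderline case the condensates give the limiting splitting itself. Suppose that $b=\tilde b$, that $F_n\sim\tilde F_n\sim Fn^p$, and that (H2) holds with $A=p$. Then $\delta_n\to\delta_\infty={\rm dist}(a-\tilde a,\mathbb Z)$, and

$$\lim_{\tau\uparrow2\pi}(2\pi-\tau)^{\mu+1}\left|\sum_k\frac{c_{k+m}(i\tau)^k}{k!}\right|=2Fe^{\pi^2b}\,|\Gamma(\mu+1-2\pi ib)|\,\sin\pi\delta_\infty . \tag{14}$$

To see this, consider $\zeta^{\mu+1-2\pi ib}B^{(m)}(2\pi i+\zeta)$ for small $\zeta$. It is bounded for $|\arg\zeta|\le\pi/4$ by the integral in (6), and for $-3\pi/4\le\arg\zeta\le-\pi/4$ by (H2). For $\zeta\downarrow0$, inserting $e^{-2\pi is_n}\sim e^{-2\pi ia}n^{-2\pi ib}$ shows that it tends to

$$(-1)^mF\,\Gamma(\mu+1-2\pi ib)\,\big(e^{-2\pi ia}-e^{-2\pi i\tilde a}\big).$$

By Montel's theorem it has the same limit on the ray $\arg\zeta=-\pi/2$, which is (14).

&nbsp;

So far each channel was a single tower. This is restrictive, since the vector channel, for example, may contain both $S$- and $D$-wave trajectories. Positivity allows us to drop every structural assumption on one channel. Let $I_n$ be the interval around $s_n$ bounded by the midpoints to the neighbouring levels.

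**Theorem 2.** *Let $\rho_1$ be a Regge tower and $\rho_2$ any positive measure of polynomial growth, and assume (H1) and (H2). For every $\beta'<\min(\beta,d)$,*

$$\sum_{N\le n<2N}\frac1{F_n}\left[\ \left|\int_{I_n}\rho_2\,ds-F_n\right|+\int_{I_n}(s-s_n)^2\rho_2\,ds\right]\le CN^{1-\beta'} . \tag{15}$$

If $\beta>0$, then along a set of $n$ of density one the second channel has a peak at $s_n$, whose width tends to zero and whose relative strength tends to one. If $\min(\beta,d)>1$, this holds along all $n$. Any further states or continuum carry a vanishing fraction of the spectral weight.

For the proof put $D_N=N^{J-m}s^m\Phi_N$, which is nonnegative for $s\ge0$ and vanishes on the first tower. By (8) and (10),

$$\int D_N\,\rho_2\,ds\le CN^{p+1-\beta'+\epsilon}. \tag{16}$$

On $I_n$, (9) gives $(s-s_n)^2\le CN^\epsilon D_N(s)$. This bounds the second term in (15). For the first term take

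$$\psi_n(s)=\frac{u_n+v_n(s-s_n)}{(s-s_n)^2}\,D_N(s),$$

with $u_n,v_n$ fixed by $\psi_n(s_n)=1$ and $\psi_n'(s_n)=0$. By (9) and Cauchy's estimate, $u_n$ and $v_n$ are $O(N^\epsilon)$, and $\psi_n=1+O(N^\epsilon(s-s_n)^2)$ on $I_n$. Outside $I_n$, for $s\ge0$, we have $|\psi_n|\le CN^\epsilon D_N/|s-s_n|$. Summing over $n$ costs only a logarithm, so

$$\sum_{N\le n<2N}|\psi_n(s)-\mathbf 1_{I_n}(s)|\le CN^\epsilon D_N(s),\qquad s\ge0. \tag{17}$$

Now $\int\psi_n\rho_1\,ds=F_n$. Applying (8) and (10) to $\psi_n/s^m$, with $U=S$ and $U=S/(s-s_n)$, gives

$$\left|F_n-\int\psi_n\,\rho_2\,ds\right|\le CN^{p-\beta'+\epsilon}.$$

Sum this over $n$, integrate (17) against $\rho_2$, and use (16). This gives (15) with an extra factor $N^\epsilon$, which is removed by starting from a slightly larger $\beta'$. ∎

&nbsp;

We now check that the hypotheses hold for smooth towers. Suppose that $s_n=\sigma(n)$ and $F_n=f(n)$ for $n>n_0$, where $\sigma$ and $f$ are analytic for ${\rm Re}\,\zeta\ge\zeta_0=n_0+\frac12$. Suppose also that $\sigma=\zeta+O(\ln|\zeta|)$, that $\sigma'>0$ on the real axis, and that $f$ is polynomially bounded. This covers the parametrization of [5] and finite sums of the powers and logarithms used in [6,9]. With $E(\zeta)=f(\zeta)e^{-t\sigma(\zeta)}$, the Abel–Plana formula reads

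$$\sum_{n>n_0}E(n)=\int_{\zeta_0}^\infty E\,d\zeta-i\int_0^\infty\frac{E(\zeta_0+iy)-E(\zeta_0-iy)}{e^{2\pi y}+1}\,dy .$$

The first term is the Borel transform of a continuum $w_j=f/\sigma'$, and we take $w=w_1-w_2$. In the second term $|\sigma|\le v\equiv y+C\ln(2+y)$. Its $k$-th derivative at $t=0$ is therefore bounded by $C\int_0^\infty(2+y)^Cv^ke^{-2\pi y}dy$. Inserting

$$v^k\le v^{-K}(k+K)!\,(2\pi)^{-k-K}e^{2\pi v}$$

with a large fixed $K$ shows that $B$ is analytic for $|t|<2\pi$, with Taylor coefficients obeying (H2). The levels with $n\le n_0$ only add an entire function of exponential type.

For (H1) use

$$G(x)=\int_0^\infty \frac{x}{\sqrt{4\pi t^3}}\,e^{-x^2/4t}B(t)\,dt .$$

The part $t>1$ is entire in $x$. In the part $t<1$, the monomial $t^k$ contributes

$$\frac1{\sqrt\pi}\left[\Gamma(\tfrac12-k)\left(\frac x2\right)^{2k}-\frac x2\sum_{j\ge0}\frac{(-x^2/4)^j}{j!\,(j+\frac12-k)}\right].$$

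These functions are entire and are bounded on compact sets uniformly in $k$. Their sum with the weights $c_k/k!$ is therefore entire.

In particular, let $w_1,w_2$ be finite sums of powers and logarithms that behave as $s^p$. Choose $\sigma_1=\zeta$, $\sigma_2=\zeta+\frac12\zeta^{-\gamma}$ and $f_j=w_j(\sigma_j)\sigma_j'$. This realizes every $\gamma\ge0$ with the same logarithmic OPE terms. Hence every value in $[0,d]$ occurs in (5), and the rate is carried by the large-order condensates.

&nbsp;

Could (H1) be replaced by convergence at short distances only? It cannot, whatever the condensates are.

**Theorem 3.** *Let $\rho$ be a Regge tower, $\eta_n$ any bounded real sequence, and $L<\infty$. For large $n_0$, put $s_n^*=s_n$ for $n\le n_0$ and $s_n^*=s_n+\eta_n$ for $n>n_0$. There are couplings $F_n^*>0$ with $F_n^*/F_n\to1$ such that $\rho^*=\sum F_n^*\delta(s-s_n^*)$ has the same large-$Q^2$ expansion as $\rho$ to all orders, up to subtraction terms. Moreover $\int e^{-x\sqrt s}(\rho^*-\rho)\,ds$ is an odd power series that converges for $0<x<L$.*

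Applied to $\rho_2$, this preserves $w$, every $c_k$, and the convergence of $G$ up to the distance $L$. Yet it turns a doubled spectrum into an interleaved one, or the reverse.

For the proof let $M_n=\sqrt{s_n}$ and $M_n^*=\sqrt{s_n^*}$. Let $f(M)$ run over the real even Schwartz functions with frequencies in $[-L,L]$, and put

$$\|f\|_*=\int_0^\infty\langle M\rangle^{2p+1/2}|f|\,dM,\qquad f^\#(M)=\sup_{|M'-M|\le1}|f'(M')| .$$

Since $f'$ is the convolution of $f$ with a fixed Schwartz function, $\|f^\#\|_*\le C\|f\|_*$. The spacing of the $M_n$ is of order $n^{-1/2}$, and $M_n^*-M_n=O(n^{-1/2})$. Hence

$$\sum_{n>n_0}n^{p+1/8}\,|f(M_n)-f(M_n^*)|\le C\int_{M_{n_0}}^\infty M^{2p+1/4}f^\#\,dM\le Cn_0^{-1/8}\,\|f\|_* . \tag{18}$$

We also need the sampling inequality

$$\|f\|_*\le C\sum_n n^{p-1/4}\,|f(M_n)| . \tag{19}$$

On $[M_n,M_{n+1}]$ we have $|f(M)|\le|f(M_n)|+Cn^{-1/2}f^\#(M)$. Integrate this over $M\ge M_{n_1}$, with $n_1$ fixed and so large that the second term contributes at most $\frac12\|f\|_*$. This gives (19) with an extra term $C\int_0^{M_{n_1}}|f|\,dM$ on the right.

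If (19) failed, there would be a sequence with $\|f\|_*=1$ along which the sum tends to zero. These functions obey $|f(z)|\le Ce^{L|{\rm Im}\,z|}$, so a subsequence converges locally uniformly. The limit has exponential type and vanishes at every $M_n$, and it is nonzero because of the extra term. But there are of order $r^2$ points $M_n$ below $r$, contradicting Jensen's formula. Thus (19) holds. By (18) it also holds with $M_n^*$ in place of $M_n$, uniformly in large $n_0$.

Combining (18) and (19) with $F_n\le Cn^{p+1/8}$ gives

$$\left|\sum_nF_n\,[f(M_n)-f(M_n^*)]\right|\le Cn_0^{-1/8}\sum_nn^{p-1/4}|f(M_n^*)| .$$

By the Hahn–Banach theorem the sum on the left equals $\sum_ne_nf(M_n^*)$ for all $f$, with $|e_n|\le Cn_0^{-1/8}n^{p-1/4}$. Set $F_n^*=F_n+e_n$. Since $F_n\ge C^{-1}n^{p-1/8}$, these couplings are positive for large $n_0$, and $F_n^*/F_n\to1$. By construction $\int f(\sqrt s)(\rho^*-\rho)\,ds=0$ for all $f$. In other words,

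$$\int\cos(u\sqrt s)\,(\rho^*-\rho)\,ds=0,\qquad |u|<L. \tag{20}$$

Gaussian smearing as in (6) shows that the Borel transform of $\rho^*-\rho$ vanishes faster than any power as $t\to0$. So the large-$Q^2$ expansions agree. Finally, put $G^*(x)=\int e^{-x\sqrt s}(\rho^*-\rho)\,ds$. By (20), $G^*(x)$ and $-G^*(-x)$ have the same boundary values on the segment $(-iL,iL)$. By the edge-of-the-wedge theorem they join into an odd function analytic for $|x|<L$. ∎

&nbsp;

Several ideas used here have earlier sources. The distinction between duality violations from finite and from infinite distances is reviewed by Shifman [11], and Theorems 1 and 3 show what it means for parity doubling. The singularities at $t=\pm2\pi i$ were analysed in [9], and (14) is a computation of the same kind. Real Tauberian theorems give the leading integrated spectral density [12], but they do not resolve levels.

The mathematical ancestor of Theorem 1 is Pólya's gap theorem [13]. It places a singularity of a Dirichlet series with separated exponents of density $D$ on every segment of the line of convergence longer than $2\pi D$. Our segment has exactly the critical length, and the exponents are allowed to coalesce. The function $S$ is a variant of Levin's sine-type functions [14]. Band-limited test functions, and functionals with double zeros on a reference spectrum, are familiar from the conformal bootstrap [15]. We are not aware of earlier versions of (5), (15) or Theorem 3.

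The limits of the results should be kept in view. At least one channel must be a single linear tower of narrow states, so the setting is $N_c=\infty$. A splitting that alternates in sign with $n$, as considered in [16], produces a singularity at $t=i\pi$ and lies outside (H2). We also say nothing about axial transition couplings, which [7] regards as a further test of a chiral multiplet.

Whether QCD satisfies (H1) and (H2), and with which $\beta$, remains open. Radial trajectories at large $N_c$ are now being computed on the lattice [17]. Under these hypotheses, a measurement of the decay of the $\rho$–$a_1$ splitting along such trajectories and a calculation of the high-dimension $V-A$ condensates determine the same exponent.

&nbsp;
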